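\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remk}[theo]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\sV}{\mathrm{sVec}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}
\title{On the dimensions that force slightly degenerate fusion categories to be nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove a block orthogonality theorem for modular fusion categories, and deduce that fusion categories of FP-dimension $p^aq^br$ are weakly group-theoretical, where $p,q,r$ are primes. Then we show that all integral weakly group-theoretical slightly degenerate fusion categories of FP-dimension $2N$ are nilpotent if and only if there are no primes $p\neq q$ and integer $i\geq1$ with $p^2q^{2i}\mid N$ and $p\mid q^{2i}-1$. The same holds for non-degenerate categories of FP-dimension $N$. The weakly group-theoretical hypothesis is removed when the largest square dividing $N$ is $(p^aq^b)^2$ or $(p^aq^br)^2$, and for all $N<13685^2$.
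\end{abstract}

\section{Introduction}
All categories are over $\mathbb{C}$. We write $\Q(\C)$ for the set of isomorphism classes of simple objects of a fusion category $\C$, $I$ for the unit object, and $\Z_n:=\Z/n$. The letters $p,q,r$ denote primes and $d$ denotes a square-free integer. If $\C$ is braided with M\"uger center $\C'$, the notation $\C'\subseteq\sV$ means that $\C$ is non-degenerate or slightly degenerate. In this case we put
\[N(\C):=\FP(\C)/\FP(\C').\]

Several results deduce nilpotency of such a category from its dimension. Dong and Natale \cite{DN} treated non-degenerate categories of dimension $p^nd$, and Yu \cite[Corollary 3.12]{Yu} treated slightly degenerate ones of dimensions $2p^nd$ and $4p^nd$, in both cases for odd $p$. Ostrik and Yu \cite{OY} then showed that every integral $\C$ of dimension $p^nd$ with $\C'\subseteq\sV$ is nilpotent, for any $p$ not dividing $d$. In all these theorems at most one prime divides $N(\C)$ twice. For recent related work see \cite{Bu,BD,Yu2}. With two such primes nilpotency can fail, as the examples of dimension $p^2q^2$ in \cite{GNN,GPR} show.

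In this paper we identify the arithmetic condition that governs the general case. Call a positive integer $N$ \emph{admissible} if
\[\text{there are no primes $p\neq q$ and $i\geq1$ with}\quad p^2q^{2i}\mid N\quad\text{and}\quad p\mid q^{2i}-1.\]
This is a counterpart of Pazderski's condition for all groups of a given order to be nilpotent \cite{Pa}. Write $N=m^2d$, and consider integral braided fusion categories $\C$ with $\C'\subseteq\sV$ and $N(\C)=N$. Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item If $N$ is not admissible, some such $\C$ is not nilpotent.
\item If $N$ is admissible, every weakly group-theoretical such $\C$ is nilpotent.
\item If $N$ is admissible and $m=p^aq^b$ or $m=p^aq^br$, every such $\C$ is nilpotent.
\end{itemize}
The theorems quoted above belong to the case $m=p^a$. Corollary \ref{nonintegral} gives the version without integrality. We do not prove the last statement for every admissible $N$; Remark \ref{open} describes what is left.

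The last statement rests on Theorem \ref{wgt}: $\C$ is weakly group-theoretical when $N(\C)=p^aq^br^cd$ with $c\leq3$, where $r$ is odd if $\C$ is slightly degenerate. For non-degenerate categories this was known in dimensions $p^aq^bd$ \cite{Na1} and $p^2q^2r^2d$ \cite{ZD}; see \cite[Remark 3.15]{Yu} for slightly degenerate ones of dimension $2p^2q^2r^2$. It follows that every fusion category of dimension $p^aq^br$ is weakly group-theoretical, which was proved in \cite{ENO2} for the dimensions $p^aq^b$, $pqr$ and $60$.

The new tool is Theorem \ref{osima}, an analogue for modular categories of Osima's theorem on block idempotents of group algebras \cite{Os}. Its proof combines rotation operators, as in \cite{NS}, with an $r$-adic limit in the spirit of Cliff's work on idempotents \cite{Cl}. We apply it as Brauer and Tuan \cite{BT} applied block orthogonality to simple groups. The inductive scheme of Theorem \ref{wgt} follows \cite{ENO2,Na1}, and the use of the core in Proposition \ref{sufficient} follows \cite{OY}.

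Section \ref{s2} collects the results that we quote. Section \ref{s3} develops blocks of modular categories. Section \ref{s4} proves the weakly group-theoretical property, and Section \ref{s5} proves the nilpotency criterion.

\section{Preliminaries}\label{s2}
We follow \cite{DrGNO2,EGNO,ENO1,ENO2}. Let $\C_{pt}$ and $\C_{ad}$ be the maximal pointed and the adjoint subcategory of $\C$, and put $\C^{(0)}:=\C$, $\C^{(j+1)}:=(\C^{(j)})_{ad}$. Then $\C$ is nilpotent if some $\C^{(j)}$ is $\Ve$, and weakly group-theoretical if it is Morita equivalent to a nilpotent category. The latter class is closed under group extensions, equivariantizations, Deligne products and images of surjective tensor functors \cite[Proposition 4.1]{ENO2}. Categories of prime power FP-dimension are nilpotent \cite[Theorem 8.28]{ENO1}.

If $\C$ is weakly integral, then $\C_{ad}$ is integral, and we equip $\C$ with the spherical structure for which $d_X:=\dim(X)$ equals $\FP(X)$ \cite[Propositions 8.23, 8.24, 8.27]{ENO1}. For a pre-modular category, $s_{X,Y}$ denotes the unnormalized $S$-matrix and $\theta_X$ the twist, which is a root of unity. A prime on a subcategory denotes its centralizer, and $\chi$ denotes the odd line of $\sV$.

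\begin{prop}\label{basic}
Let $\C$ be a weakly integral braided fusion category with $\C'\subseteq\sV$.
\begin{enumerate}
\item If $\PP\subseteq\C$ is non-degenerate, then $\C\cong\PP\boxtimes\PP'$. For any fusion subcategory $\D$ we have $\D''=\D\vee\C'$ and $\FP(\D)\FP(\D')=\FP(\C)\FP(\D\cap\C')$. Also $(\C_{pt})'=\C_{ad}\vee\C'$ \emph{\cite[Section 3]{DrGNO2}}.
\item Let $\E=\Rep(G)\subseteq\C$ be Tannakian. The de-equivariantization $\C_G^0:=(\E')_G$ has the same M\"uger center as $\C$, and $N(\C_G^0)=N(\C)/|G|^2$. We have $\E'\cong(\C_G^0)^G$, and $\C$ is an equivariantization of a group extension of $\C_G^0$ \emph{\cite[Section 4]{DrGNO2}}.
\item For $X\in\Q(\C)$, the integer $d_X^2$ divides the integer $N(\C)$, and $\sum_{Z\in\Q(\C)}|s_{X,Z}|^2=\FP(\C)$ \emph{\cite[Section 8.14]{EGNO}, \cite[Proposition 3.3, Corollary 3.4]{Yu}}.
\item Let $\C'=\sV$. Then $\chi\otimes X\ncong X$ for all simple $X$ \emph{\cite[Lemma 5.4]{Mu}}. If $\C$ is pointed, then $\C\cong\sV\boxtimes\PP$ with $\PP$ non-degenerate \emph{\cite[Proposition 2.6]{ENO2}}. In general $\C$ is the centralizer of $\C'$ in a non-degenerate category of dimension $2\FP(\C)$, called a minimal extension \emph{\cite{JR}}.
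\end{enumerate}
\end{prop}

A symmetric fusion category with no non-trivial Tannakian subcategory is $\Ve$ or $\sV$ \cite[Corollary 2.50]{DrGNO2}.

\begin{theo}[\cite{ENO2}, Corollary 7.2 and Proposition 7.4]\label{burnside}
Let $\C$ be an integral braided fusion category with a simple object of dimension $q^k>1$. If $\C$ is non-degenerate, it has a non-trivial symmetric subcategory. If $\C$ is slightly degenerate and $q$ is odd, it has a non-trivial Tannakian subcategory.
\end{theo}

\begin{theo}[\cite{Na2}, Theorem 1.1]\label{core}
If $\C$ is an integral weakly group-theoretical braided fusion category and $\Rep(G)\subseteq\C$ is a maximal Tannakian subcategory, then $\C_G^0$ is pointed.
\end{theo}

\begin{theo}[\cite{NS}, Theorem 6.8; \cite{BNRW}, Theorem 3.9]\label{congruence}
Let $\M$ be a modular fusion category, $S=(s_{X,Y})$, $T=\mathrm{diag}(\theta_X)$, and let $n$ be the order of $T$. The projective representation of $SL_2(\Z)$ defined by $S$ and $T$ factors through $SL_2(\Z_n)$. If $\dim(\M)$ is an integer, each of its prime divisors divides $n$.
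\end{theo}

\section{Blocks of modular fusion categories}\label{s3}
In this section $\M$ is a modular fusion category with Grothendieck ring $K(\M)$. The characters of $K(\M)$ and the corresponding primitive idempotents of $K(\M)\otimes\mathbb{C}$ are
\[\varphi_Y(X):=\frac{s_{X,Y}}{d_Y},\qquad e_Y:=\frac{d_Y}{\dim(\M)}\sum_{X\in\Q(\M)}s_{X^*,Y}\,X\qquad(Y\in\Q(\M)).\]
The values $\varphi_Y(X)$ are cyclotomic integers. Fix a prime $r$ and a maximal ideal $\rr\ni r$ of the ring of all algebraic integers, and let $R$ be the localization at $\rr$. We say that $Y_1,Y_2\in\Q(\M)$ lie in the same \emph{block} if $\varphi_{Y_1}(X)\equiv\varphi_{Y_2}(X)\pmod\rr$ for all $X$. For a block $B$ put $e_B:=\sum_{Y\in B}e_Y$. The block $B_0$ of $I$ is the \emph{principal block}. It is closed under duality, since $\varphi_{Y^*}(X)=\varphi_Y(X^*)$.

\begin{lemm}\label{rotation}
There is an integer $c\geq0$ with the following property. If $X,U,W\in\Q(\M)$ and $r$ divides the order of $\theta_U/\theta_W$, then $r^{j-c}$ divides $\dim\mathrm{Hom}(U,X^{\otimes r^j}\otimes W)$ for all $j\geq c$.
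\end{lemm}
\begin{proof}
Choose bases of the spaces $\mathrm{Hom}(X_1,X_2\otimes X_3)$ for simple $X_1,X_2,X_3$. The finitely many matrix entries of the associator, braiding and twist generate a finitely generated field $F_0$. Its algebraic elements form a number field $F$. Let $r^c$ be the $r$-part of $[F:\mathbb{Q}]$.

Put $k:=r^j$ and $V:=\mathrm{Hom}(U,X^{\otimes k}\otimes W)$. The braid $\beta=\sigma_k^2\sigma_{k-1}\cdots\sigma_1$ on $k+1$ strands returns the last strand to its place, so it acts on $X^{\otimes k}\otimes W$ and on $V$. Its $k$-th power is the full twist, which by the ribbon axiom acts on $V$ by the scalar $\theta_U\theta_X^{-k}\theta_W^{-1}$. Thus the operator $E:=\theta_X\beta$ on $V$ satisfies
\[E^k=\theta_U/\theta_W.\]
Every eigenvalue $\lambda$ of $E$ is therefore a root of unity of order divisible by $r^{j+1}$, and $r^j$ divides $[\mathbb{Q}(\lambda):\mathbb{Q}]$. Since $[\mathbb{Q}(\lambda)\cap F:\mathbb{Q}]$ divides $[F:\mathbb{Q}]$, the degree
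\[[F(\lambda):F]=[\mathbb{Q}(\lambda):\mathbb{Q}(\lambda)\cap F]\]
is divisible by $r^{j-c}$.

In a basis of $V$ built from the chosen bases, $E$ has entries in $F_0$. Its characteristic polynomial has algebraic coefficients, so it lies in $F[x]$. Each irreducible factor over $F$ has degree divisible by $r^{j-c}$, and hence so does the whole polynomial.
\end{proof}

\begin{theo}\label{osima}
Let $B$ be a block and $U,W\in\Q(\M)$. If $r$ divides the order of $\theta_U/\theta_W$, then the coefficient of $U$ in $e_BW$ is zero. In particular, if $r$ divides the order of $\theta_Z$, then
\begin{equation}\label{orth}
\sum_{Y\in B}d_Y\,\varphi_Z(Y)=0.
\end{equation}
\end{theo}
\begin{proof}
Let $a_Y$ be the coefficient of $U$ in $e_YW$, and put $a_B:=\sum_{Y\in B}a_Y$. For $X\in\Q(\M)$ and $k\geq1$ we have $X^k=\sum_Y\varphi_Y(X)^ke_Y$, so
\begin{equation}\label{powers}
\dim\mathrm{Hom}(U,X^{\otimes k}\otimes W)=\sum_{Y\in\Q(\M)}\varphi_Y(X)^k\,a_Y.
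\end{equation}
Let $L$ be the completion at $\rr$ of a number field containing the entries of $S$, and let $r^f$ be the order of its residue field. For an integer $x$ of $L$, the sequence $x^{r^{fj}}$ converges to the Teichm\"uller lift $[\bar x]$ of the residue class $\bar x$, where $[0]=0$.

Take $k=r^{fj}$ in \eqref{powers} and let $j\to\infty$. By Lemma \ref{rotation} the left side tends to $0$ in $L$. Write $\bar\varphi_B$ for the common reduction of the characters $\varphi_Y$, $Y\in B$. We get
\[\sum_B\,[\bar\varphi_B(X)]\,a_B=0\qquad\text{for all }X\in\Q(\M).\]
The $\bar\varphi_B$ are distinct ring homomorphisms from $K(\M)$ to a field, so they are linearly independent. Hence the matrix $([\bar\varphi_B(X)])_{B,X}$ has linearly independent rows modulo $\rr$, and therefore over $L$. So all $a_B$ vanish.

For $U=Z^*$ and $W=I$ this says $\sum_{Y\in B}d_Ys_{Z,Y}=0$. Dividing by $d_Z$ gives \eqref{orth}.
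\end{proof}

\begin{coro}\label{generic}
If $\M$ is weakly integral and $r\mid\FP(\M)$, then $B_0$ contains an object $Z$ such that $r$ divides the order of $\theta_Z$.
\end{coro}
\begin{proof}
Let $S$ and $T$ act on $V:=K(\M)\otimes\mathbb{C}$ in the basis $\Q(\M)$. Let $T_r$ be the power of $T$ whose entries are the $r$-parts of the roots of unity $\theta_X$. By Theorem \ref{congruence}, $T_r\neq1$.

Let $V_0$ be the span of $B_0$. Since $S(Y)$ is a non-zero multiple of $e_{Y^*}$, we have $S(V_0)=e_{B_0}V$. By Theorem \ref{osima}, $T_r$ commutes with multiplication by $e_{B_0}$. Hence $V_0$ is stable under both $T_r$ and $S^{-1}T_rS$.

Write $SL_2(\Z_n)=\Gamma\times SL_2(\Z_{n'})$, where $\Gamma=SL_2(\Z_{r^j})$ and $r\nmid n'$. The operators $T_r$ and $S^{-1}T_rS$ represent the upper and lower elementary matrices of $\Gamma$, which generate $\Gamma$ and are conjugate in $\Gamma$. So $\Gamma$ acts projectively on $V_0$.

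Suppose that $T_r$ is the identity on $V_0$. Then $S^{-1}T_rS$ is a scalar on $V_0$, and $S(I)=\sum_Xd_XX$ is an eigenvector of $T_r$. All its coordinates are non-zero and $\theta_I=1$, so $T_r=1$. This is a contradiction.
\end{proof}

The next lemma replaces the classical fact that characters in blocks of defect one have height zero.

\begin{lemm}\label{height}
Let $\M$ be weakly integral, and let $\D\subseteq\M$ be an integral fusion subcategory whose M\"uger center is $\Ve$ or $\sV$. Assume that $r^2\mid\FP(\D)$ and $r^4\nmid\FP(\D)$. Then $r\nmid d_X$ for all $X\in B_0\cap\Q(\D)$.
\end{lemm}
\begin{proof}
Sums over $Z$ run through $\Q(\D)$. Let $\varphi$ be the restriction of $\varphi_X$ to $K(\D)$. By Proposition \ref{basic}(3),
\[h:=\sum_Z\varphi(Z)\varphi(Z^*)=\FP(\D)/d_X^2\]
is an integer. It suffices to show that $r^2\mid h$. This is clear if $\varphi=\FP$, so assume $\varphi\neq\FP$.

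Let $\varphi_1,\dots,\varphi_f$ be the distinct conjugates of $\varphi$ under the inertia group of $\rr$ in a cyclotomic field containing its values. Each $\varphi_i$ is a character of $K(\D)$, is congruent to $\FP$ modulo $\rr$, and differs from the rational character $\FP$. The orthogonality relations give
\[\sum_Z\varphi_i(Z)\varphi_j(Z^*)=\delta_{ij}h,\qquad\sum_Z\varphi_i(Z)d_Z=0.\]
The values of $\psi:=\sum_i\varphi_i$ lie in the inertia field, in which $r$ is unramified. So $\psi(Z)-fd_Z\in rR$ for all $Z$, and
\[fh+f^2\FP(\D)=\sum_Z\bigl(\psi(Z)-fd_Z\bigr)\bigl(\psi(Z^*)-fd_Z\bigr)\in r^2R.\]
If $r\nmid f$, this gives $r^2\mid h$.

If $r\mid f$, then $\psi(Z)\in rR$ for all $Z$. Suppose that $r^2\nmid h$. Then $e:=h^{-1}\sum_Z\psi(Z^*)Z$ lies in $K(\D)\otimes R$, so $\varphi(e)\equiv\FP(e)$ modulo $\rr$. But $\varphi(e)=1$ and $\FP(e)=0$, a contradiction.
\end{proof}

\section{Weakly group-theoretical categories of particular dimensions}\label{s4}
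We now use the principal block to find simple objects of prime power dimension.

\begin{theo}\label{wgt}
Let $\C$ be a braided fusion category with $\C'\subseteq\sV$ and $N(\C)=p^aq^br^cd$. Here $p,q,r$ are distinct primes, $a,b\geq0$, $0\leq c\leq3$, and $d$ is square-free and prime to $pqr$. If $\C$ is slightly degenerate, assume that $r$ is odd. Then $\C$ is weakly group-theoretical.
\end{theo}
\begin{proof}
Interchanging $p$ and $q$ if necessary, we assume that $q$ is odd. Let $\C$ be a counterexample of smallest FP-dimension, and put $N:=N(\C)$. Every divisor of $N$ has the form in the statement. So by Proposition \ref{basic}(1),(2), $\C$ has no non-trivial Tannakian subcategory, and no non-degenerate subcategory other than $\Ve$ and possibly $\C$.

The M\"uger center of $\C_{pt}$ is symmetric, hence is $\Ve$ or $\sV$. So $\C_{pt}$ is $\PP$ or $\sV\boxtimes\PP$ with $\PP$ non-degenerate. As $\C$ is not pointed, $\PP=\Ve$. Thus $\C_{pt}$ is $\Ve$ or $\sV$.

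Put $\D:=(\C_{pt})'=\C_{ad}\vee\C'$. This category is integral, and its M\"uger center is $\C_{pt}$. Let $\M:=\C$ if $\C$ is non-degenerate, and let $\M$ be a minimal extension of $\C$ otherwise. Then $\M$ is weakly integral and modular, and $\D$ is the centralizer of $\C_{pt}$ in $\M$. There are three possibilities:
\begin{itemize}
\item $\C'=\C_{pt}=\Ve$, $\D=\C=\M$ and $N(\D)=N$;
\item $\C'=\Ve$, $\C_{pt}=\sV$ and $N(\D)=N/4$;
\item $\C'=\C_{pt}=\sV$, $\D=\C$ and $N(\D)=N$.
\end{itemize}
We have $\D\neq\C_{pt}$, since otherwise $\FP(\C)$ divides $4$ and $\C$ is nilpotent.

\emph{Claim: $\D$ has a non-invertible simple object $X$ with $d_X$ prime to $pr$.}

Suppose first that $r^2\nmid N(\D)$. By Proposition \ref{basic}(3), no simple object of $\D$ has dimension divisible by $r$. If $p\nmid N(\D)$, any non-invertible simple object will do. Otherwise let $\Pi\ni I$ be a set of representatives of the orbits of $\Q(\C_{pt})$ on $\Q(\D)$. The action is free, so $\sum_{X\in\Pi}d_X^2=N(\D)\equiv0\pmod p$. Hence $p\nmid d_X$ for some $X\in\Pi\setminus\{I\}$.

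Suppose now that $r^2\mid N(\D)$. If $\C_{pt}=\sV$, then $r$ is odd. This is the hypothesis in the third possibility, and in the second it follows from $c\leq3$ and $N(\D)=N/4$. So in all cases the $r$-part of $\FP(\D)$ is $r^2$ or $r^3$.

Let $B_0$ be the principal block of $\M$ for a prime $\rr$ above $r$. We have $B_0\subseteq\Q(\D)$. Indeed, if $\C_{pt}=\sV$, then $\varphi_Y(\chi)$ equals $1$ for $Y\in\Q(\D)$ and $-1$ for the other simple objects of $\M$, and $r$ is odd. By Corollary \ref{generic} and Theorem \ref{osima}, there is $Z\in B_0$ with
\begin{equation}\label{relation}
\sum_{Y\in B_0}d_Y\varphi_Z(Y)=0.
\end{equation}
The only invertible objects that can occur in this sum are $I$ and $\chi$.

Assume that $\chi\in B_0$. For $Y\in B_0$ and $W\in\Q(\M)$ we then have
\[\varphi_{\chi\otimes Y}(W)=\varphi_W(\chi)\varphi_Y(W)\equiv\varphi_W(\chi)d_W=\varphi_\chi(W)\equiv d_W\pmod\rr,\]
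so $\chi\otimes Y\in B_0$. Since $Z\in\D$, the distinct objects $Y$ and $\chi\otimes Y$ contribute equal terms to \eqref{relation}, and we may keep just one term from each pair.

Thus, whether or not $\chi\in B_0$, there is a set $J\subseteq B_0$ of non-invertible objects with
\[1+\sum_{Y\in J}d_Y\varphi_Z(Y)=0.\]
The $d_Y$ are integers and the $\varphi_Z(Y)$ are algebraic integers. Hence $p\nmid d_X$ for some $X\in J$. By Lemma \ref{height}, also $r\nmid d_X$. This proves the claim.

Since $d_X^2$ divides $N$ and $d$ is square-free, $d_X$ is a power of the odd prime $q$. Apply Theorem \ref{burnside} to $\D$. If $\C_{pt}=\sV$, we obtain a non-trivial Tannakian subcategory. If $\C_{pt}=\Ve$, we obtain a non-trivial symmetric subcategory. It is not $\sV$, so it contains a non-trivial Tannakian subcategory. Both cases contradict the choice of $\C$.
\end{proof}

\begin{coro}
Every fusion category of FP-dimension $p^aq^br$ is weakly group-theoretical. So is every weakly integral fusion category of FP-dimension less than $210$, and every weakly integral non-degenerate one of FP-dimension less than $210^2$.
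\end{coro}
\begin{proof}
The Drinfeld center of a category of dimension $p^aq^br$ is non-degenerate of dimension $p^{2a}q^{2b}r^2$. Theorem \ref{wgt} applies to it, and the forgetful functor is surjective.

An integer not of the form in Theorem \ref{wgt} is divisible by the squares of four primes or by the fourth powers of three primes. So it is at least $210^2$. This gives the last assertion, and the second follows by passing to the center.
\end{proof}

By \cite[Theorem 1.5]{ENO2}, it follows that the degrees of the irreducible representations of a semisimple Hopf algebra of dimension $p^aq^br$ divide its dimension.

\section{Nilpotency of slightly degenerate fusion categories}\label{s5}
In this section $N=m^2d$ with $d$ square-free. Note that $2\mid q^2-1$ for all primes $q\neq2$, and $3\mid q^2-1$ for all primes $q\neq3$. So if $N$ is admissible, then $m$ is a power of $2$, a power of $3$, or prime to $6$. We write $\C(A,\omega)$ for the pointed braided category given by a quadratic form $\omega$ on a finite abelian group $A$.

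We begin with the examples. The construction is the one used in \cite{GNN,GPR}.

\begin{lemm}\label{gauging}
Let $p\neq q$, let $\omega$ be a non-degenerate quadratic form on an abelian $q$-group $A\neq0$, and let $\alpha$ be an isometry of order $p$ without non-zero fixed points. Then there is a weakly group-theoretical non-degenerate fusion category of FP-dimension $p^2|A|$ which is not nilpotent. It is integral if $|A|$ is a square.
\end{lemm}
\begin{proof}
The obstructions to a faithfully graded braided $\Z_p$-crossed extension $\B$ of $\C(A,\omega)$ inducing $\alpha$ lie in $H^3(\Z_p,A)$ and $H^4(\Z_p,\mathbb{C}^*)$ \cite[Theorems 1.3 and 7.12]{ENO3}. Both groups vanish, so $\B$ exists. The category $\C:=\B^{\Z_p}$ is non-degenerate \cite[Proposition 4.56]{DrGNO2}, is weakly group-theoretical, and has dimension $p^2|A|$.

Let $V$ be a simple object of $\B$ of degree $g\neq1$. The crossed braiding gives $a\otimes V\cong V\otimes a\cong g(a)\otimes V$ for $a\in A$. As $g-1$ is bijective on $A$, every $a\in A$ fixes $V$. Hence $V\otimes V^*=\bigoplus_{a\in A}a$ and $d_V^2=|A|$. This proves the assertion on integrality.

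If $\C$ were nilpotent, then $\C\cong\C_p\boxtimes\C_q$ with factors of dimensions $p^2$ and $|A|$ \cite[Theorem 6.12]{DrGNO1}. The subcategory $\E=\Rep(\Z_p)$ lies in $\C_p$, so $\C_q\subseteq\E'=\C(A,\omega)^{\Z_p}$. Since $\Z_p$ acts freely on $A\setminus\{0\}$, all simple objects of $\E'$ outside $\E$ have dimension $p$. None of these lies in $\C_q$, so $\C_q\subseteq\E$, which is impossible.
\end{proof}

\begin{prop}\label{sufficient}
Let $\C$ be an integral weakly group-theoretical braided fusion category with $\C'\subseteq\sV$. If $N=N(\C)$ is admissible, then $\C$ is nilpotent.
\end{prop}
\begin{proof}
If $m$ is even, then $\FP(\C)$ is a power of $2$ times an odd square-free integer, and $\C$ is nilpotent by the theorem of Ostrik and Yu \cite{OY} quoted in the introduction. So let $m$ be odd, that is, $4\nmid N$.

Let $\E=\Rep(G)$ be a maximal Tannakian subcategory. By Theorem \ref{core} and Proposition \ref{basic}(2), $\C_G^0=\C(A,\omega)$ is pointed and $N=|G|^2N(\C_G^0)$. In particular $|G|$ is odd. The group $G$ acts on $A$ by isometries, and $\E'\cong\C(A,\omega)^G$.

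\emph{Step 1: $G$ is nilpotent.} Otherwise $G$ contains a minimal non-nilpotent subgroup. By Schmidt's theorem this is a semidirect product of a $q$-group $H$ by a $p$-group acting non-trivially, with $p\neq q$. The action on the Frattini quotient of $H$ is non-trivial, so $p\mid q^i-1$ for some $i\geq1$ with $q^i\mid|G|$. Then $p^2q^{2i}\mid N$, contrary to admissibility.

\emph{Step 2: for $q\neq p$, the $p$-elements of $G$ act trivially on the Sylow subgroup $A_q$.} Otherwise some element of $G$ induces an isometry $\alpha$ of $A_q$ of order $p$. Here $p$ is odd and $p^2\mid N$.

If $q=2$, then either $|A_2|\leq2$, or $|A_2|=4$ and $\alpha$ fixes the class of $\chi\in\C'$. In neither case can $\alpha$ have odd order $p$.

Let $q$ be odd. Then $\omega$ is non-degenerate on $A_q$, and $|A_q|$ divides $N$. Since $p\neq q$, the $\Z[\alpha]$-module $A_q$ has a composition factor $W$ on which $\alpha$ acts non-trivially. It has order $q^f$, where $f$ is the order of $q$ modulo $p$. The form identifies $A_q$ with its dual, so $W^*$ is a composition factor as well. If $f$ is odd, then $-1$ is not a power of $q$ modulo $p$, and so $W^*\ncong W$. In either case $q^{2i}$ divides $|A_q|$, where $2i=\mathrm{lcm}(2,f)$. As $p\mid q^{2i}-1$, this contradicts admissibility.

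\emph{Step 3: $\E'$ is nilpotent.} By Steps 1 and 2, $G$ acts on each $A_q$ through a $q$-group. So there is a chain of $G$-stable subgroups $0=A^0\subseteq A^1\subseteq\dots\subseteq A^l=A$ such that $G$ acts trivially on each $A^j/A^{j-1}$. Put $\D_j:=\C(A^j,\omega)^G$. A simple object of $\D_j$ is supported on one $G$-orbit, hence on one coset of $A^{j-1}$. Thus $\D_j$ is graded by $A^j/A^{j-1}$ with trivial component $\D_{j-1}$, and $(\D_j)_{ad}\subseteq\D_{j-1}$. Since $\D_0=\Rep(G)$ is nilpotent, so is $\D_l=\E'$.

\emph{Step 4: $\C$ is nilpotent.} For simple $X$ and $Y$, the object $X\otimes X^*$ centralizes $Y$ if and only if $X$ centralizes $Y\otimes Y^*$ \cite[Proposition 3.22]{DrGNO2}. Choose $k$ with $\E^{(k)}=\Ve$. By induction on $j$, $\E^{(k-j)}$ centralizes $\C^{(j)}$ for $0\leq j\leq k$. Hence $\C^{(k)}\subseteq\E'$, and Step 3 finishes the proof.
\end{proof}

\begin{theo}\label{main}
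Let $N=m^2d$ be a positive integer with $d$ square-free.
\begin{enumerate}
\item If $N$ is not admissible, there are a non-degenerate fusion category of FP-dimension $N$ and a slightly degenerate one of FP-dimension $2N$ which are integral and weakly group-theoretical, but not nilpotent.
\item Let $N$ be admissible, and let $\C$ be an integral fusion category which is non-degenerate of FP-dimension $N$ or slightly degenerate of FP-dimension $2N$. Then $\C$ is nilpotent if and only if it is weakly group-theoretical.
\item If in \emph{(2)} we have $m=p^aq^b$ or $m=p^aq^br$, with $p,q,r$ primes and $a,b\geq0$, then $\C$ is nilpotent.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Let $p^2q^{2i}\mid N$ and $p\mid q^{2i}-1$, and let $\psi$ be a non-trivial additive character of $\mathbb{F}_{q^i}$. If $p\mid q^i-1$, take
\[A=\mathbb{F}_{q^i}\oplus\mathbb{F}_{q^i},\qquad\omega(x,y)=\psi(xy),\qquad\alpha(x,y)=(\zeta x,\zeta^{-1}y),\]
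with $\zeta\in\mathbb{F}_{q^i}^*$ of order $p$. Otherwise $p\mid q^i+1$, and we take
\[A=\mathbb{F}_{q^{2i}},\qquad\omega(x)=\psi(x^{1+q^i}),\qquad\alpha(x)=\zeta x,\]
with $\zeta\in\mathbb{F}_{q^{2i}}^*$ of order $p$. Lemma \ref{gauging} gives an integral example of dimension $p^2q^{2i}$. Take its Deligne product with a pointed non-degenerate category of dimension $N/(p^2q^{2i})$, and then with $\sV$ for the slightly degenerate case.

(2) Nilpotent categories are weakly group-theoretical, and the converse is Proposition \ref{sufficient}.

(3) Either $m$ is a power of $2$ or $m$ is odd. In both cases $N$ has the form required in Theorem \ref{wgt} with $r$ odd. So $\C$ is weakly group-theoretical, and (2) applies.
\end{proof}

\begin{coro}\label{nonintegral}
Let $m=p^aq^b$ or $m=p^aq^br$. All slightly degenerate fusion categories of FP-dimension $2N$, integral or not, are nilpotent if and only if either $N$ is a power of $2$, or $N$ is admissible and $4\nmid N$. The same holds for non-degenerate categories of FP-dimension $N$. For weakly group-theoretical categories both statements hold for every $m$.
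\end{coro}
\begin{proof}
Categories of dimension a power of $2$ are nilpotent. If $4\nmid N$, the categories in question are integral by \cite[Corollary 3.2]{DN} and \cite[Theorem 2.8]{Yu}, so Theorem \ref{main} applies. If $4\ell\mid N$ for an odd prime $\ell$, apply Lemma \ref{gauging} to $A=\Z_\ell$ and $\alpha=-1$, and take Deligne products as above.
\end{proof}

\begin{coro}\label{range}
Let $N<13685^2=187279225$. All integral slightly degenerate fusion categories of FP-dimension $2N$ are nilpotent if and only if $N$ is admissible. The same holds for integral non-degenerate categories of FP-dimension $N$.
\end{coro}
\begin{proof}
Let $N$ be admissible and not covered by Theorem \ref{main}(3). Then $m$ is prime to $6$, and it has four prime divisors or is divisible by the squares of three primes. In the second case $m\geq(5\cdot7\cdot11)^2$. In the first case $m\geq7\cdot11\cdot13\cdot17$ unless $5\mid m$. If $5\mid m$, the other prime divisors of $m$ are congruent to $\pm2$ modulo $5$, and $7$ and $13$ do not both occur. So $m\geq5\cdot7\cdot17\cdot23=13685$ in all cases.
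\end{proof}

\begin{example}
All slightly degenerate fusion categories of FP-dimension $2\cdot5^a7^b$ are nilpotent exactly when $\min(a,b)\leq1$, or $a\leq5$ and $b\leq3$. All those of FP-dimension $2\cdot5^5\cdot7^3\cdot17^3$ are nilpotent.
\end{example}

\begin{remk}\label{open}
We expect Theorem \ref{main}(3) to hold for every admissible $N$, but we have not proved this. The remaining values are those for which $m$ is prime to $6$ and either has at least four prime divisors or is divisible by the squares of three primes. By Theorem \ref{main}(2), a counterexample would be an integral fusion category that is not weakly group-theoretical, whose existence is an open question of \cite{ENO2}.
\end{remk}

\end{document}
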